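\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ur}{\underline{r}}
\newcommand{\un}{\underline{n}}
\newcommand{\us}{\underline{s}}
\newcommand{\utwo}{\underline{2}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\begin{document}

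\title[Triple product zeta integrals]{Triple product zeta integrals:\\ a short proof of convergence and unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Getz, Gu, Hsu and Leslie attached multivariable zeta integrals to triple product $L$-functions, and showed that they converge in a cone and unfold to Eulerian integrals. We give a short proof of this theorem, valid in a larger cone and under weaker hypotheses. A single estimate, which involves no automorphic forms, controls the integral both before and after unfolding. We also shorten the unramified computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $F$, and write $\A$ for its adeles. A cuspidal automorphic representation $\pi=\pi_1\otimes\pi_2\otimes\pi_3$ of $\GL_{r_1}(\A)\times\GL_{r_2}(\A)\times\GL_{r_3}(\A)$ has a triple product $L$-function $L(s,\pi,\otimes^3)$. Through the converse theorem \cite{CPS}, the analytic behavior of these functions governs the functorial tensor product for general linear groups.

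For $r_1=r_2=r_3=2$ an integral representation was found by Garrett \cite{Ga} and developed by Piatetski-Shapiro and Rallis \cite{PSR}. For $r_i\geq 3$ one was constructed by Getz, Gu, Hsu and Leslie \cite{GGHL}. It is the unconditional foundation of their approach to the continuation of $L(s,\pi,\otimes^3)$ by Poisson summation, which is pursued further in \cite{GGH}. Our purpose is to give a simpler proof of this integral representation.

\subsection{The integral representation}
Assume $r_i\geq 3$ and put $n_i:=r_i-2$. An underline indicates a product of three factors, as in $\GL_{\ur}=\prod_i\GL_{r_i}$. The construction of \cite{GGHL} involves a group
\[
G=\GL_{\ur}\times\GL_{\un}\times H^e,
\]
a homogeneous space $X^\circ$ with base point $x_0$, a line bundle $\mathcal H$ on $X^\circ(\A)$, a normalized action $\mathcal R_u$ of $G(\A)$ on its sections, and quasi-characters $\eta_{\us,s}$ of $G(\A)$ indexed by $(\us,s)\in\CC^3\times\CC$. These objects, together with the quotient $[G]'$ and the subgroups $Z_{\GL_{\utwo}},N_0\leq H^e$, are recalled in \S\ref{sec:groups}.

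Let $\pi$ and $\pi'$ be cuspidal automorphic representations of $\GL_{\ur}(\A)$ and $\GL_{\un}(\A)$ whose central characters are unitary and inverse to each other. For smooth $\varphi\in\pi$, $\varphi'\in\pi'$ and a section $f$ of $\mathcal H$, the zeta integral is
\[
Z(\varphi,\varphi',f,\us,s):=\int_{[G]'}\sum_{x\in X^\circ(F)}\mathcal R_u(g,g',h)f(x)\,\varphi(g)\varphi'(g')\eta_{\us,s}(g',h)\,dg\,dg'\,dh.
\]
Let $U_k\leq\GL_k$ be the upper triangular unipotent group. A nontrivial character $\psi$ of $F\backslash\A$ gives characters of $U_{\ur}(\A)$ and $U_{\un}(\A)$, by evaluation on the sum of all superdiagonal entries. Put
\[
W(g):=\int_{[U_{\ur}]}\varphi(ug)\overline\psi(u)du,\qquad W'(g'):=\int_{[U_{\un}]}\varphi'(ug')\psi(u)du.
\]
As in \cite{GGHL}, we use the coordinates $A,C_1,C_2,C_3$ on $\CC^3\times\CC$ determined by
\begin{equation}\label{AC}
s_i=A+\tfrac12n_iC_i,\qquad s=A+\tfrac12\textstyle\sum_i n_iC_i.
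\end{equation}

\begin{thm}\label{thm:main}
Let $f$ satisfy the hypotheses of \cite[\S 8]{GGHL}. There is a $T>0$, depending only on $\ur$, with the following property. In the region
\begin{equation}\label{cone}
\re(A)>T,\qquad \re(C_i)>T\quad(1\leq i\leq 3),\qquad \textstyle\sum_i(r_i-1)\re(C_i)-\re(s)>T,
\end{equation}
the integral $Z(\varphi,\varphi',f,\us,s)$ converges absolutely. Its value is the product of $\mathrm{meas}(Z_{\GL_{\utwo}}(F)\backslash Z_{\GL_{\utwo}}(\A)^1)$ and the absolutely convergent integral
\begin{equation}\label{unfolded}
\iiint W(g)W'(g')\,\mathcal R_u(g,g',h)f(x_0)\,\eta_{\us,s}(g',h)\,dg\,dg'\,dh.
\end{equation}
Here $h$, $g'$ and $g$ run over $Z_{\GL_{\utwo}}(\A)N_0(\A)\backslash H^e(\A)$, $U_{\un}(\A)\backslash\GL_{\un}(\A)$ and $N(\A)\backslash\GL_{\ur}(\A)$, where $N$ is the standard unipotent radical of type $(\un,\utwo)$.
\end{thm}

This is \cite[Theorems 1.1 and 9.2]{GGHL}, where the region is
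\[
\re(s)\gg1,\qquad \re(s_i)-\frac{\re(s)}{3}\gg1,\qquad \re(C_i)-\frac{\re(s)}{3(r_i-1)}\gg1 .
\]
These inequalities imply \eqref{cone}, because $2A=\sum_i(s_i-s/3)$. The region \eqref{cone} contains $(s_1,s_2,s_3,s)=(x,x,x,2x)$ for large $x$. Of the three hypotheses in loc.~cit.~we need only a weak form of the growth condition $(f3)$; see \S\ref{ssec:sections}.

\subsection{Local integrals}
For factorizable data \eqref{unfolded} is an Euler product. Its relation to $L(s,\pi,\otimes^3)$ comes from evaluating the local factor $Z(W,W',b^{\mathrm{nai}},\us,s)$ at an unramified place, where $b^{\mathrm{nai}}$ is the na\"ive basic function of \cite{GGHL}. The result is
\begin{equation}\label{Lfactors}
L(s+\tfrac12,\pi^\vee,\otimes^3)\prod_{i=1}^3L(C_i+\tfrac12,\pi_i\times\pi_i')L(s_i+\tfrac12,\pi_i^\vee)
\end{equation}
times a polynomial correction \cite[Theorem 1.2 and Corollary 1.3]{GGHL}. We reprove these statements as Theorem \ref{thm:unr} and Corollary \ref{cor:unr}. They play no role in the proof of Theorem \ref{thm:main}.

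\subsection{The method}
The difficulty in Theorem \ref{thm:main} is convergence. In \cite{GGHL} it is established twice, by different arguments. The global integral is treated in \S 8 of that paper, by a chain of reductions ending in two families of Eisenstein series. The unfolded integral is treated in \S 5, by gauge integrals at each place and a uniform bound at almost all places. Both arguments rest on estimates for Harish-Chandra functions that are uniform in the place (\S 4.2 of loc.~cit.).

We integrate over all of $\GL_{\un}(\A)\times H^e(\A)$ first, and use nothing about $\varphi'$ except that it is bounded. The stabilizer $S$ of $x_0$ embeds in the parabolic subgroup $Q\leq\GL_{\ur}$ of type $(n_i-1,1,1,1)$. After summation over $S(F)\backslash Q(F)$, the integral is bounded by the sum of two very dominant characters of $Q(\A)$ (Proposition \ref{prop:key}). The proof uses only sums over $F$ and Godement--Jacquet integrals. Both $|\varphi|$ and $|W|$ are integrable against such characters, so both convergence assertions follow at once. The geometry is made elementary by the observation that $H^e\cong\GL_{\utwo}\times\GG_m$.

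Some ingredients are shared with \cite{GGHL}. The stabilizer was computed there, Godement--Jacquet integrals and Godement's criterion are used in Lemma 8.1 of that paper, and our Lemma \ref{lem:fourier} is a pointwise version of its Lemma 9.1.

\subsection{Outline}
Standard estimates are collected in \S\ref{sec:prelim}, and coordinates on $X^\circ$ are introduced in \S\ref{sec:groups}. The main estimate occupies \S\ref{sec:conv}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:unfold}. The unramified factors are computed in \S\ref{sec:unr}.

\section{Function-theoretic preliminaries}\label{sec:prelim}

We write $[U]=U(F)\backslash U(\A)$, and give this space measure $1$ when $U$ is unipotent. Operations on triples are performed componentwise. For a triple of ideles $x$ and a triple of numbers $e$ we put $|x|^e:=\prod_i|x_i|^{e_i}$; a single number in the exponent stands for a constant triple.

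\subsection{Norms}
For a vector or matrix $x=(x_j)$ with entries in $\A$, let
\[
\norm{x}:=\prod_v\max(1,\max_j|x_j|_v).
\]
Such norms are a familiar tool; see \cite[\S I.2.2]{MW} and \cite[Appendix A]{BP}. They are bounded on compact sets and satisfy $\norm{x+y}\ll\norm x\norm y$ and $\norm{xy}\ll\norm x\norm y$. For an idele $a$ one has $\norm a\geq\max(1,|a|)$.

\begin{lem}\label{lem:int}
The integral $\int_\A\norm w^{-D}dw$ is finite for $D\geq3$. If $\sigma>k$, then $\int_{\GL_k(\A)}|\det x|^\sigma\norm x^{-D}dx$ is finite for all large $D$.
\end{lem}

\begin{proof}
The first integral has Euler factors $1+O(q_v^{1-D})$ at almost all places. For $k=1$ the second has Euler factors $1+O(q_v^{-\sigma}+q_v^{\sigma-D})$. The remaining factors are finite. For general $k$ we use the Iwasawa decomposition, as in \cite{GJ}. On upper triangular matrices a left Haar measure is $\prod_j|x_{jj}|^{j-k}d^\times x_{jj}\prod_{j<j'}dx_{jj'}$, and $\norm x^{k^2}\geq\prod\norm{x_{jj'}}$. This reduces us to the first two cases.
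\end{proof}

\begin{lem}\label{lem:sum}
Let $e\geq1$ and $D\geq e+3$. Uniformly in $(a,b)\in\A^\times\times\A$,
\[
\sum_{\xi\in F}\norm{a\xi+b}^{-3}\ll1+|a|^{-1},\qquad \sum_{\xi\in F^\times}\norm{a\xi}^{-D}\ll|a|^{-e}.
\]
\end{lem}

\begin{proof}
The sums depend only on the idele class of $a$. If $|a|\leq1$, the compactness of $F^\times\backslash\A^1$ lets us assume $\norm a\ll1$. Then $\norm{a(\xi+w)+b}\ll\norm{a\xi+b}$ for $w$ in a relatively compact fundamental domain for $F\backslash\A$. So the first sum is $\ll\int_\A\norm{aw+b}^{-3}dw\ll|a|^{-1}$. If $|a|\geq1$ we may assume $\norm{a^{-1}}\ll1$. Then $\norm{\xi+a^{-1}b}\ll\norm{a\xi+b}$, and the case $a=1$ applies. The second bound follows from the first, since $\norm{a\xi}\geq\max(1,|a|)$ for $\xi\in F^\times$.
\end{proof}

\subsection{Cusp forms}\label{ssec:cusp}
Let $P\leq\GL_{\un}$ be the group of $p$ with last row $(0,\dots,0,u)$, and let $B\leq\GL_{\utwo}$ be the group of $b=\begin{psmatrix}a&*\\&d\end{psmatrix}$. The letters $u=u(p)$, $a=a(b)$, $d=d(b)$ denote these triples of entries. The matrices
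\[
q=\begin{pmatrix}p&*\\&b\end{pmatrix},\qquad (p,b)\in P\times B,
\]
form a standard parabolic subgroup $Q\leq\GL_{\ur}$. Fix a maximal compact subgroup $K_{\ur}\leq\GL_{\ur}(\A)$. For $\lambda,\lambda',\lambda''\in\RR^3$ and $(q,k)\in Q(\A)\times K_{\ur}$ put
\begin{equation}\label{Lambda}
\Lambda(qk):=|\det q|^{(\lambda+2\lambda'+3\lambda'')/r}\,|d|^{-\lambda}\,|ad|^{-\lambda'}\,|uad|^{-\lambda''}.
\end{equation}
On each factor this is the combination of the last three fundamental weights with coefficients $\lambda_i,\lambda_i',\lambda_i''$. (When $r_i=3$ the third weight is trivial.) We call $\Lambda$ \textbf{very dominant} if $\lambda_i,\lambda_i',\lambda_i''>r_i^2$ for all $i$. Let $Z$ be the center of $\GL_{\ur}$.

\begin{lem}\label{lem:cusp}
If $\Lambda$ is very dominant, then
\[
\int_{Z(\A)Q(F)\backslash\GL_{\ur}(\A)}|\varphi|\Lambda\,dg<\infty\qquad\text{and}\qquad\int_{Z(\A)U_{\ur}(F)\backslash\GL_{\ur}(\A)}|W|\Lambda\,dg<\infty .
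\]
\end{lem}

\begin{proof}
A smooth cusp form and its derivatives are rapidly decreasing modulo the center, and in particular bounded \cite[\S I.2]{MW}, \cite{MS}. Godement's criterion \cite[\S II.1.5]{MW} says that $\sum_{\gamma\in Q(F)\backslash\GL_{\ur}(F)}\Lambda(\gamma g)$ converges and has moderate growth when $\Lambda\delta_Q^{-1}$ is strictly dominant for $Q$. This applies, as $\delta_Q$ has coefficients $2,2,n_i$. The first assertion follows.

For the second we use the usual gauge estimate \cite{JPSS}: for diagonal $t$, for $k\in K_{\ur}$, and for every $D$,
\[
|W(tk)|\ll_D\prod_{\alpha\text{ simple}}\norm{\alpha(t)}^{-D}.
\]
Let us recall why it holds. If $x_\alpha$ parametrizes the root subgroup, then $W(tx_\alpha(w)k)=\psi(\alpha(t)w)W(tk)$. The $K_{\ur}$-translates of $\varphi$ are fixed by a common compact open subgroup, so $W(tk)=0$ unless the finite part of $\alpha(t)$ lies in a fixed compact set of finite adeles. Differentiating in $w_\infty$ shows that $W(tk)$ times any polynomial in the real coordinates of the $\alpha(t)_\infty$ is a Whittaker coefficient of a derivative of a translate of $\varphi$. This is bounded uniformly in $t$ and $k$, and the estimate follows.

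The simple roots $\alpha_j$ are coordinates on the diagonal torus modulo $Z$. On $\GL_r$ the last fundamental weight is $\prod_j|\alpha_j|^{j/r}$, the other fundamental weights have positive exponents, and the modular character of the Borel subgroup is $\prod_j|\alpha_j|^{j(r-j)}$. By the Iwasawa decomposition, the second integral is therefore dominated by a product of integrals $\int_{\A^\times}|x|^\sigma\norm x^{-D}d^\times x$ with $\sigma>rj-j(r-j)\geq1$. These are finite by Lemma \ref{lem:int}.
\end{proof}

\section{Groups and orbits}\label{sec:groups}

\subsection{The group $H^e$}
Let $H\leq\GL_{\utwo}$ be the group of triples with a common determinant $\nu(h)$. In \cite[\S 3.1]{GGHL} one sets $H^e:=(Z_{\GL_{\utwo}}\times H)/\mathcal E$, where $\mathcal E=\{\epsilon\in\mu_2^3:\epsilon_1\epsilon_2\epsilon_3=1\}$ is embedded diagonally. The character $\nu$ is extended trivially on $Z_{\GL_{\utwo}}$. The class of $(z,h)$ acts on the right on $V_3:=\GG_a^2\otimes\GG_a^2\otimes\GG_a^2$ by $\nu(h)^{-1}h_1\otimes h_2\otimes h_3$.

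\begin{lem}\label{lem:He}
The map $(z,h)\mapsto(zh,(z_1z_2z_3\nu(h))^{-1})$ induces an isomorphism $H^e\cong\GL_{\utwo}\times\GG_m$. In the new coordinates $(h,t)$ acts on $V_3$ by $t\,h_1\otimes h_2\otimes h_3$, and $\nu(h,t)=t^2\prod_i\det h_i$.
\end{lem}

\begin{proof}
The kernel is defined by $h=z^{-1}$ and $z_1^2=z_2^2=z_3^2=z_1z_2z_3$. These equations force $z_i^2=1$, so the kernel is $\mathcal E$. Source and target have dimension $13$ and the target is connected, so the map is onto. The two formulae follow by substitution.
\end{proof}

From now on we use these coordinates. Thus $G=\GL_{\ur}\times L$, where
\[
L:=\GL_{\un}\times\GL_{\utwo}\times\GG_m .
\]
For $l=(g',h,t)\in L$ put $j(l):=\diag(g',h)\in\GL_{\ur}$. The subgroup $Z_{\GL_{\utwo}}\leq H^e$ becomes $\{(z,(z_1z_2z_3)^{-1})\}$, and $N_0$ is the group of $(\begin{psmatrix}1&w\\&1\end{psmatrix},1)$ with $w_1+w_2+w_3=0$. Let $G(\A)'$ be the subgroup where $|\det h_i|=1$ for each $i$, and let $[G]':=G(F)\backslash G(\A)'$.

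\subsection{The space $X^\circ$}
The group $L$ acts on $M_{\un,\utwo}\times V_3$ by
\[
(m,v)(g',h,t):=\big(g'^{\top}mh^{-\top},\ t\,v(h_1\otimes h_2\otimes h_3)\big).
\]
(A parameter $\beta\in F^\times$ appears in \cite{GGHL}. The substitution $m\mapsto m\,\diag(1,\beta)$ reduces everything to $\beta=1$.) Let $m_0$ be the triple of matrices with a $1$ in position $(n_i,1)$ and zeros elsewhere. With $e_1,e_2$ the standard basis of $F^2$, and tensor signs omitted, put
\[
y(\mu,c,w):=(\mu m_0,\ c_1e_1e_2e_2+c_2e_2e_1e_2+c_3e_2e_2e_1+we_2e_2e_2)
\]
for $(\mu,c,w)\in\GG_m^3\times\GG_m^3\times\GG_a$. The base point of \cite{GGHL} is $y_0:=y(1,1,0)$, and $Y^\circ$ is its $L$-orbit. Finally,
\[
X^\circ:=(N\backslash\GL_{\ur})\times Y^\circ,\qquad (x,y)(g,l):=(j(l)^{-1}xg,\,yl),\qquad x_0:=(1,y_0).
\]

Let $P_L:=P\times B\times\GG_m\leq L$. For $(p,b,t)\in P_L$ with $b=\begin{psmatrix}a&z\\&d\end{psmatrix}$, put $\tau:=td_1d_2d_3$. Since $e_1b_i=a_ie_1+z_ie_2$ and $e_2b_i=d_ie_2$, we have
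\begin{equation}\label{action}
y(\mu,c,w)(p,b,t)=y\Big(\frac{\mu u}{a},\ \frac{\tau ca}{d},\ \tau\Big(w+\sum_i\frac{c_iz_i}{d_i}\Big)\Big),\qquad\nu(b,t)=\tau^2\prod_i\frac{a_i}{d_i}.
\end{equation}
In particular $P_L(F)$ is transitive on the rational points $y(\mu,c,w)$.

\begin{lem}\label{lem:orbit}
The group $G(F)$ is transitive on $X^\circ(F)$. The first projection maps the stabilizer $S$ of $x_0$ isomorphically onto the subgroup of $Q$ defined by
\[
u=a,\qquad a_1/d_1=a_2/d_2=a_3/d_3,\qquad \textstyle\sum_iz_i/d_i=0.
\]
\end{lem}

\begin{proof}
The matrix $g'^\top m_0h^{-\top}$ is the tensor product of the last row of $g'$ and the first column of $h^{-1}$. Hence any element of $L$ fixing $m_0$ lies in $P_L$. By \eqref{action}, the stabilizer $L_0$ of $y_0$ is defined in $P_L$ by $u=a$, $\tau a_i=d_i$ and $\sum_i z_i/d_i=0$. Thus $t$ is determined by $b$ on $L_0$. As $S=\{(g,l):l\in L_0,\ g\in Nj(l)\}$, the second assertion follows.

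If $(m,v)\in Y^\circ(F)$, each $m_i$ has rank one, so after translating by $L(F)$ we may assume $m=m_0$. The point then lies in $y_0P_L(\overline F)$. It is therefore a rational point $y(1,c,w)$, and lies in $y_0P_L(F)$. Since $\GL_{\ur}(F)$ is transitive on $(N\backslash\GL_{\ur})(F)$, we are done.
\end{proof}

We identify subgroups of $S$ with their images in $\GL_{\ur}$. Thus $Z$ is also the central subgroup $\{(z,z,z,(z_1z_2z_3)^{-1})\}$ of $G$. Put
\[
R:=S\cap U_{\ur}=\{\gamma\in U_{\ur}:\textstyle\sum_i(\gamma_i)_{r_i-1,r_i}=0\}.
\]

\subsection{Sections}\label{ssec:sections}
Write $\mathbf n(z):=\begin{psmatrix}1&z\\&1\end{psmatrix}\in N$ and $\langle m,z\rangle:=\sum_i\mathrm{tr}(m_i^\top z_i)$. A section of $\mathcal H$ is a continuous function $f$ on $\GL_{\ur}(\A)\times Y^\circ(\A)$ such that
\begin{equation}\label{section}
f(\mathbf n(z)g,m,v)=\overline\psi(\langle m,z\rangle)f(g,m,v).
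\end{equation}

\begin{rem}
In \cite[\S 4.2]{GGHL} this law is printed with $\psi$. The sign in \eqref{section} is the one for which the integrand of \eqref{unfolded} is left $N(\A)$-invariant, and it is the sign used in \cite[Lemma 9.1]{GGHL}. The substitution $m\mapsto-m$ exchanges the two conventions.
\end{rem}

For $l=(g',h,t)$ one defines $\eta_{\us,s}(l):=|\nu(h,t)|^A|\det g'|^C|\det h|^{-nC/2}$. The operator $\mathcal R_u(g,l)$ is translation by $(g,l)$, multiplied by the same expression with $(A,C_i)$ replaced by $(1-\frac14\sum_i n_i,\frac32)$. Hence
\begin{equation}\label{phi}
\phi(g,l):=\mathcal R_u(g,l)f(x_0)\,\eta_{\us,s}(l)=\chi(l)f(j(l)^{-1}g,\,y_0l),
\end{equation}
where $\chi$ is an automorphic quasi-character, trivial on $Z(\A)$, with
\begin{equation}\label{chi}
\begin{gathered}
|\chi(l)|=|\nu(h,t)|^{A^*}|\det g'|^{C^*}|\det h|^{-nC^*/2},\\
A^*:=\re(A)+1-\tfrac14\textstyle\sum_in_i,\qquad C_i^*:=\re(C_i)+\tfrac32 .
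\end{gathered}
\end{equation}

Let $K\leq G(\A)$ be the maximal compact subgroup fixed in \cite{GGHL}. It is a product of maximal compact subgroups of the factors of $G$, and we take $K_{\ur}$ to be the first of them. For $(x',x'')\in\GL_{\un}(\A)\times\GL_{\utwo}(\A)$ put
\[
\mathcal N(x',x''):=\prod_i\norm{x_i'\det x_i''}\,\norm{x_i''}\,\norm{(\det x_i'\det x_i'')^{-1}}.
\]
Given $\kappa\geq0$, we say that $f$ has \textbf{order $\kappa$} if for every $D>0$
\begin{equation}\label{order}
|f(xk)|\ll_D|\mu c\det b|^{-\kappa}\Big(\mathcal N(p,b)\,\norm w\prod_i\norm{\mu_i}\norm{c_i}\Big)^{-D},
\end{equation}
uniformly for $k\in K$ and for adelic points $x=(\diag(p,b),y(\mu,c,w))$ with $(p,b)\in P(\A)\times B(\A)$.

Let us compare this with condition $(f3)$ of \cite[\S 8]{GGHL}. Let $X$ be the product of the affine closure of $N\backslash\GL_{\ur}$ with the closure of $Y^\circ$ in $M_{\un,\utwo}\times V_3$. Since log norms are at least $1$, condition $(f3)$ implies
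\begin{equation}\label{f3}
|f|\leq\Xi_{X^\circ}\Phi .
\end{equation}
Here $\Phi$ is a Schwartz function on $X(\A)$: in a closed affine embedding of $X$, it has compact support at the finite places and decreases rapidly at the infinite ones. The function $\Xi_{X^\circ}$ is $K$-invariant, and is defined by an explicit formula in \cite[\S 4.2]{GGHL}. To read off that formula at the point $x$, note from \eqref{action} that $y(\mu,c,w)=y_0(1,b',t')$, where $\nu(b',t')=1$ and $b_i'$ has diagonal $\mu_i^{-1}(1,c_1c_2c_3/c_i)$. The formula contains three square roots of Harish-Chandra functions, and a reciprocal power of a term $\max(1,\cdot)$. All are at most $1$, the Harish-Chandra functions being matrix coefficients of unit vectors in unitary representations. Discarding them leaves
\begin{equation}\label{Xi}
\Xi_{X^\circ}(x)\leq|u/a|^{n}\,|a/d|^{(2n+1)/4}\,|u^{-n}\det p|^{5/4}\,|\mu|^{-n/2}\prod_i|c_1c_2c_3/c_i|^{(n_i-1)/4}.
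\end{equation}
The values of the exponents will not matter.

\begin{lem}\label{lem:order}
A section satisfying \eqref{f3} has order $\kappa$, for a $\kappa$ depending only on $\ur$.
\end{lem}

\begin{proof}
Let $\Omega$ be the quantity in large parentheses in \eqref{order}. Consider the following functions of $(g,m,v)$: the entries of the last two rows of $g_i$, the $3\times3$ minors of $g_i$ involving these two rows, $\det g_i^{-1}$, and the coordinates of $m$ and $v$. They are left $N$-invariant, hence regular on $X$, and their span is $G$-stable. Their values at $x$ include all the entries occurring in $\Omega$. As $K$ is compact, $\Phi(xk)\ll_D\Omega^{-D}$ for every $D$.

Fix $i$ and omit it from the notation. Each of
\[
|a|,\quad|d|,\quad|u\det b|,\quad\frac{|\det(p\det b)|}{|u\det b|},\quad|\det p\det b|^{-1},\quad|\mu|,\quad|c|
\]
is dominated by a power of $\Omega$; the fourth is the norm of a minor of $p\det b$. Their product is $|\mu c||\det b|^n$. The right side of \eqref{Xi} is a monomial in these quantities, for $1\leq i\leq 3$. It follows that for large $\kappa$ its product with $|\mu c\det b|^\kappa$ can be written as a monomial in them with nonnegative exponents. This is dominated by a power of $\Omega$, and \eqref{order} follows.
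\end{proof}

\section{Convergence in a cone}\label{sec:conv}

Let $f$ have order $\kappa$. Implied constants may depend on $f$, $(\us,s)$ and $D$. For $g\in\GL_{\ur}(\A)$ put
\[
J(g):=\int_{L(\A)}|\phi(g,l)|\,dl,\qquad E(g):=\sum_{\gamma\in S(F)\backslash Q(F)}J(\gamma g).
\]
The second definition makes sense because $|\phi|$, and hence $J$, is left invariant under $Z(\A)S(F)$.

\begin{prop}\label{prop:key}
If $T$ is large in terms of $\ur$ and $\kappa$, and \eqref{cone} holds, then there are very dominant $\Lambda_+$ and $\Lambda_-$ such that $E\ll\Lambda_++\Lambda_-$.
\end{prop}

\begin{proof}
\emph{Choice of $\Lambda_\pm$.} Let $T_0:=1+\kappa+\max_ir_i^2$. By \eqref{AC},
\[
\textstyle\sum_i(r_i-1)C_i-s=\frac12\sum_ir_iC_i-A.
\]
So \eqref{cone} says that $A^*$, the $C_i^*$, and $\frac12\sum_ir_iC_i^*-A^*$ are all large. For each sign we can therefore choose $\theta=\theta_\pm\in\RR^3$ with
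\[
T_0\leq\theta_i\leq\tfrac12r_iC_i^*-3T_0,\qquad\theta_1+\theta_2+\theta_3=A^*\pm2.
\]
Then $A^*-\theta_i\geq2T_0-2\geq T_0$. Define $\Lambda_\pm$ by \eqref{Lambda}, with
\[
\lambda_i=2\theta_i+T_0,\qquad\lambda_i'=\tfrac12r_iC_i^*-\theta_i-2T_0,\qquad\lambda_i''=T_0.
\]
These numbers are at least $T_0$, so $\Lambda_\pm$ is very dominant. Moreover $\lambda+2\lambda'+3\lambda''=rC^*$, and
\begin{equation}\label{Lpm}
\Lambda_\pm(\diag(p,b))=|a/d|^{\theta}\,|u/a|^{-T_0}\,|\det p|^{C^*}|ad|^{-nC^*/2}.
\end{equation}

\smallskip\noindent
\emph{Rewriting $E$.} For $\gamma\in N(F)\diag(\gamma',\gamma'')\subset Q(F)$, substitute $l\mapsto(\gamma',\gamma'',1)l$ in $J(\gamma g)$. Then write the integral over $t\in\A^\times$ as an integral over $[\GG_m]$ of a sum over $t_0\in F^\times$. By Lemma \ref{lem:orbit} and its proof, as $\gamma$ runs over representatives for $S(F)\backslash Q(F)$, the elements $(\gamma',\gamma'',t_0)$ run over representatives for $L_0(F)\backslash P_L(F)$. Therefore
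\begin{equation}\label{E}
E(g)=\int_{\GL_{\un}(\A)\times\GL_{\utwo}(\A)}\int_{[\GG_m]}\sum_{\mu,c,w}\big|\chi(l)f(j(l)^{-1}g,\ y(\mu,c,w)l)\big|\,d^\times t\,dg'\,dh,
\end{equation}
where $l=(g',h,t)$ and the sum is over $\mu,c\in(F^\times)^3$ and $w\in F$.

Write $g\in N(\A)\diag(p_g,b_g)k$ with $(p_g,b_g,k)\in P(\A)\times B(\A)\times K_{\ur}$. Change variables by $(g',h)=(p_gx'^{-1},b_gx''^{-1})$. Choose Iwasawa decompositions $x'=k'^{-1}\tilde p$ and $x''=k''^{-1}\tilde b$ with $(\tilde p,\tilde b)\in P(\A)\times B(\A)$, and put $p:=p_g\tilde p^{-1}$, $b:=b_g\tilde b^{-1}$. Modulo $N(\A)$, the argument of $f$ in \eqref{E} becomes
\[
\big(\diag(\tilde p,\tilde b),\ y(\mu,c,w)(p,b,t)\big)\cdot(k,k',k'',1).
\]
This is a point to which \eqref{order} applies, with coordinates given by \eqref{action}. Below, $u,a,d,\tau$ refer to $(p,b,t)$.

\smallskip\noindent
\emph{The sums and the integral over $t$.} Apply \eqref{order} with $D$ large, and then Lemma \ref{lem:sum}. The sum over $w$ contributes $\ll1+|\tau|^{-1}$, uniformly in $c$. The sum over $c_i$ contributes $\ll|\tau a_i/d_i|^{\theta_i-A^*}$, and the sum over $\mu_i$ contributes $\ll|u_i/a_i|^{-T_0}$. Here the factors with exponent $-\kappa$ have been included, which is permitted because $A^*-\theta_i$ and $T_0$ are at least $\kappa+1$. By \eqref{action} and \eqref{chi},
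\[
|\chi(l)|=|\tau|^{2A^*}|a/d|^{A^*}|\det p|^{C^*}|ad|^{-nC^*/2}.
\]
Multiplying, and using \eqref{Lpm}, we find that for either sign the sum in \eqref{E} is
\[
\ll(1+|\tau|^{-1})\,|\tau|^{\pm2}\,\Lambda_\pm(\diag(p,b))\,|\det\tilde b|^{-\kappa}\,\mathcal N(\tilde p,\tilde b)^{-D}.
\]
We use the plus sign for $|\tau|\leq1$ and the minus sign for $|\tau|>1$. As $\tau$ is a translate of $t$, the integral of the first two factors over each of these ranges is a finite constant. Next, by \eqref{Lambda},
\begin{align*}
\Lambda_\pm(\diag(p,b))&=\Lambda_\pm(g)\,|\det\tilde p\det\tilde b|^{-C^*}\,|d(\tilde b)|^{\lambda}\,|\det\tilde b|^{\lambda'}\,|u(\tilde p)\det\tilde b|^{\lambda''}\\
&\leq\Lambda_\pm(g)\,|\det\tilde b|^{\lambda'}\,\mathcal N(\tilde p,\tilde b)^{D_0},
\end{align*}
where $D_0$ is the largest of the positive numbers $C_i^*,\lambda_i,\lambda_i''$ for both signs. We have $\mathcal N(\tilde p,\tilde b)\asymp\mathcal N(x',x'')$ and $|\det\tilde b_i|=|\det x_i''|$. Hence
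\[
E(g)\ll\sum_\pm\Lambda_\pm(g)\int_{\GL_{\un}(\A)\times\GL_{\utwo}(\A)}|\det x''|^{\lambda'-\kappa}\,\mathcal N(x',x'')^{D_0-D}\,dx'\,dx''.
\]

\smallskip\noindent
\emph{The last integral.} It is independent of $g$, and is a product over $i$. Fix $i$ and omit it from the notation. Put $x:=x'\det x''$ and $\delta:=\det x'\det x''$. Then $(\det x'')^{n-1}=\delta^{-1}\det x$, so
\[
|\det x''|^{n^2-1}\leq\norm{\delta^{-1}}^{n+1}|\det x|^{n+1}.
\]
For $D\geq D_0+n+1$ the integral is thus at most
\[
\int_{\GL_n(\A)}|\det x|^{n+1}\norm x^{D_0-D}dx\int_{\GL_2(\A)}|\det x''|^{\lambda'-\kappa-n^2+1}\norm{x''}^{D_0-D}dx''.
\]
Since $\lambda'-\kappa-n^2+1>2$, this is finite for large $D$ by Lemma \ref{lem:int}.
\end{proof}

We regard $\varphi,\varphi',W,W'$ as functions on $G(\A)$ through the projections.

\begin{cor}\label{cor:conv}
Under the assumptions of Proposition \ref{prop:key},
\[
\int_{Z(\A)S(F)\backslash G(\A)}|\phi\,\varphi\,\varphi'|<\infty\qquad\text{and}\qquad\int_{Z(\A)R(F)\backslash G(\A)}|\phi\,W\varphi'|<\infty.
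\]
\end{cor}

\begin{proof}
Bound $\varphi'$ by a constant. Since $S$ injects into $\GL_{\ur}$, we may integrate over the whole of $L(\A)$ first. The first integral is then dominated by
\[
\int_{Z(\A)S(F)\backslash\GL_{\ur}(\A)}|\varphi|J=\int_{Z(\A)Q(F)\backslash\GL_{\ur}(\A)}|\varphi|E.
\]
The function $|W|$ is left $U_{\ur}(F)$-invariant, and $R(F)\backslash U_{\ur}(F)$ injects into $S(F)\backslash Q(F)$. So the second is dominated by
\[
\int_{Z(\A)R(F)\backslash\GL_{\ur}(\A)}|W|J\leq\int_{Z(\A)U_{\ur}(F)\backslash\GL_{\ur}(\A)}|W|E.
\]
Both are finite by Proposition \ref{prop:key} and Lemma \ref{lem:cusp}.
\end{proof}

\section{Unfolding}\label{sec:unfold}

Let $N_1$ be the intersection of $S$ with the standard unipotent radical of type $(n_i,1,1)$. It is normal in $S$ and contained in $R$. Let $\mathcal P\leq P$ be the mirabolic subgroup, defined by $u=1$. By Lemma \ref{lem:orbit}, the elements
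\begin{equation}\label{reps}
\diag(\xi\gamma',\xi,1),\qquad \xi\in F^\times,\quad\gamma'\in U_{\un}(F)\backslash\mathcal P(F),
\end{equation}
with the same $\xi$ in all three factors, represent $Z(F)R(F)\backslash S(F)$.

\begin{lem}\label{lem:fourier}
For $g\in\GL_{\ur}(\A)$,
\[
\int_{[N_1]}\varphi(vg)\overline\psi(v)\,dv=\sum_{\gamma\in Z(F)R(F)\backslash S(F)}W(\gamma g).
\]
\end{lem}

\begin{proof}
Insert the expansion of Piatetski-Shapiro and Shalika \cite{PS,Sha} (see also \cite{Co}),
\[
\varphi(g)=\sum_{\gamma\in U_{\underline{r-1}}(F)\backslash\GL_{\underline{r-1}}(F)}W(\diag(\gamma,1)g),
\]
which converges absolutely and locally uniformly. First integrate over the last column of $N_1$. It consists of triples of vectors $v_i\in\A^{r_i-1}$ whose last entries sum to zero. Translation by it multiplies the term of $\gamma$ by $\psi(\sum_i(\gamma_iv_i)_{r_i-1})$. This character is trivial exactly when the last rows of the $\gamma_i$ are $(0,\dots,0,\xi)$ for a common $\xi$, necessarily nonzero. The surviving terms are thus indexed by $\diag(\xi\gamma',\xi,1)$, with $\xi\in F^\times$ and $\gamma'\in U_{\un}(F)\backslash\GL_{\un}(F)$.

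The remaining column consists of vectors $v_i'\in\A^{n_i}$. It multiplies such a term by $\psi(\sum_i(\gamma_i'v_i')_{n_i})$. Integration against $\overline\psi(\sum_i(v_i')_{n_i})$ retains exactly the terms \eqref{reps}.
\end{proof}

In view of Lemma \ref{lem:order}, the next statement contains Theorem \ref{thm:main}.

\begin{thm}\label{thm:unfold}
The conclusions of Theorem \ref{thm:main} hold for every section $f$ of order $\kappa$, with $T$ depending only on $\ur$ and $\kappa$.
\end{thm}

\begin{proof}
The integrand of $Z(\varphi,\varphi',f,\us,s)$ is invariant under $Z(\A)$. We have $Z(\A)^1\backslash G(\A)'=Z(\A)\backslash G(\A)$, and the measures are normalized to agree under this identification. Thus $Z(\varphi,\varphi',f,\us,s)$ is $\mathrm{meas}(Z(F)\backslash Z(\A)^1)$ times an integral over $Z(\A)G(F)\backslash G(\A)$. This is the constant in the theorem, since $Z$ projects isomorphically onto $Z_{\GL_{\utwo}}\leq H^e$. By Lemma \ref{lem:orbit}, the latter integral equals
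\[
I:=\int_{Z(\A)S(F)\backslash G(\A)}\phi\,\varphi\,\varphi'.
\]
The same computation with absolute values, together with Corollary \ref{cor:conv}, shows that the sum and integral defining $Z(\varphi,\varphi',f,\us,s)$ converge absolutely.

Let $v\in R(\A)$ have component $v'\in U_{\un}(\A)$. By \eqref{section} and \eqref{phi},
\begin{equation}\label{equiv}
\phi(v\,\cdot)=\overline\psi\big(\textstyle\sum_i(v_i)_{n_i,n_i+1}\big)\phi=\overline\psi(v)\psi(v')\phi .
\end{equation}
In particular $\phi\varphi'$ transforms under $N_1(\A)$ by $\overline\psi$, and it is left $S(F)$-invariant. Average the integrand of $I$ over $[N_1]$ and apply Lemma \ref{lem:fourier}. This gives
\begin{align*}
I&=\int_{Z(\A)S(F)\backslash G(\A)}\phi\,\varphi'\sum_{\gamma\in Z(F)R(F)\backslash S(F)}W(\gamma\,\cdot)\\
&=\int_{Z(\A)R(F)\backslash G(\A)}\phi\,W\varphi'=\int_{Z(\A)R(\A)\backslash G(\A)}\phi\,WW'.
\end{align*}
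In the last step we integrated over $[R]$, using that $\phi W$ transforms by $\psi(v')$ according to \eqref{equiv}. The second part of Corollary \ref{cor:conv} justifies these steps, and shows that the last integral converges absolutely.

Finally, filter $G$ by $\GL_{\ur}\leq\GL_{\ur}\times\GL_{\un}\leq G$. The successive quotients of the induced filtration on $ZR\leq G$ are $N$, $U_{\un}$ and $Z_{\GL_{\utwo}}N_0$. All groups involved are unimodular, so by Fubini's theorem the last integral is \eqref{unfolded}.
\end{proof}

\section{The unramified factors}\label{sec:unr}

Now let $F$ be a non-Archimedean local field, with ring of integers $\OO$ and residue field of order $q$. Assume that $\psi,\pi,\pi'$ are unramified, that $W,W'$ are spherical with value $1$ at the identity, and that the parameter $\beta$ is a unit. Groups of $\OO$-points have measure $1$. Let $\alpha_i,\alpha_i'$ be the Satake parameters of $\pi_i,\pi_i'$, and put
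\[
\mathsf x:=q^{-s-1/2},\qquad\mathsf y_i:=q^{-s_i-1/2},\qquad\mathsf z_i:=q^{-C_i-1/2}.
\]

\subsection{One factor}
We omit $i$ from the notation. Let $\mathbb S_\rho$ be the Schur function, taken to be zero if $\rho$ is not dominant. Let $\mathsf h_k$ be the complete symmetric function, so that $\mathsf h_k(\alpha^{-1})=\mathbb S_{(0,\dots,0,-k)}(\alpha)$. For $k\geq0$ put
\[
\mathsf a(k):=\sum_{e=0}^n(-\mathsf z)^e\,\mathrm{Tr}(\wedge^e\alpha')\,\mathbb S_{(0,\dots,0,e-k)}(\alpha).
\]
The following identity is equivalent to \cite[Lemma 6.1]{GGHL}. We derive it from the Pieri and Cauchy formulae \cite[Chapter I]{Mac}, a common device for multivariable integrals (see for instance \cite{PoS}).

\begin{lem}\label{lem:pieri}
With $\rho$ running over partitions with at most $n$ parts,
\[
\mathsf b(k):=\sum_\rho\mathbb S_{(\rho,0,-k)}(\alpha)\,\mathbb S_\rho(\mathsf z\alpha')=\frac{\mathsf a(k)}{\det(1-\mathsf z\,\alpha\otimes\alpha')}.
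\]
\end{lem}

\begin{proof}
By the Pieri rule for the dual representation, $\mathsf h_k(\alpha^{-1})\mathbb S_{(\rho',0,0)}(\alpha)$ is the sum of the $\mathbb S_{(\rho,0,-e)}(\alpha)$ such that $0\leq e\leq k$ and $\rho'/\rho$ is a horizontal strip of size $k-e$. Multiply by $\mathbb S_{\rho'}(\mathsf z\alpha')$ and sum over $\rho'$. The Cauchy identity on the left and the Pieri rule for $\GL_n$ on the right give
\[
\frac{\mathsf h_k(\alpha^{-1})}{\det(1-\mathsf z\,\alpha\otimes\alpha')}=\sum_{e=0}^k\mathsf b(e)\,\mathsf h_{k-e}(\mathsf z\alpha').
\]
The sequences $\mathsf h_e(\mathsf z\alpha')$ and $(-\mathsf z)^e\mathrm{Tr}(\wedge^e\alpha')$ are inverse under convolution, and the lemma follows.
\end{proof}

\subsection{The local zeta integral}
With the sign convention \eqref{section}, the na\"ive basic function of \cite[\S 6.2]{GGHL} vanishes unless $m$ and $v$ have integral coordinates. In that case it is
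\[
b^{\mathrm{nai}}(g,m,v):=\mathrm{Pl}(v)\int_{M_{\un,\utwo}(F)}\psi(\langle m,z\rangle)\mathbf 1_{\GL_{\ur}(\OO)}(\mathbf n(z)g)\,dz .
\]
Here $\mathrm{Pl}$ is $H^e(\OO)$-invariant and equals $\prod_i|c_1c_2c_3/c_i|^{n_i/4}$ at $y(\mu,c,w)$. The integral $Z(W,W',b^{\mathrm{nai}},\us,s)$ is the local analogue of \eqref{unfolded}.

\begin{thm}\label{thm:unr}
For $\re(A)$ and the $\re(C_i)$ sufficiently large,
\[
Z(W,W',b^{\mathrm{nai}},\us,s)=\prod_iL(C_i+\tfrac12,\pi_i\times\pi_i')\sum_{\ell,k_1,k_2,k_3\geq0}\mathsf x^\ell\prod_i\mathsf y_i^{k_i}\,\mathsf a_i(\ell+k_i).
\]
\end{thm}

\begin{proof}
The reduction to the torus follows \cite[Theorem 6.2]{GGHL}. Substitute $g\mapsto j(l)g$ and combine the integrals over $z$ and $g$. The inner integral becomes
\[
|\det g'|^{-2}|\det h|^{n}\chi(l)\,\mathrm{Pl}(y_0l)\,W(j(l))W'(g')
\]
if $y_0l$ is integral, and zero otherwise. By the Iwasawa decomposition we may take $g'$ diagonal and, modulo $Z_{\GL_{\utwo}}$,
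\[
h_i=\begin{pmatrix}1&w_i\\&1\end{pmatrix}\begin{pmatrix}1&\\&d_i\end{pmatrix},\qquad d_i=(c_0c_i)^{-1},\qquad\tau=c_0^{-1},
\]
with $c_0,\dots,c_3\in F^\times$. Put $w:=w_1+w_2+w_3$. The measure is $\delta(g')^{-1}|d_1d_2d_3|\,dg'\,dw\prod_{i=0}^3 d^\times c_i$, where $\delta$ is the modular character of the Borel subgroup of $\GL_{\un}$. By \eqref{action}, $y_0l=y(u(g'),c,w/c_0)$ and $\nu=c_0c_1c_2c_3$. The integral over $w$ is
\[
\int_{c_0\OO}\psi(w)dw=|c_0|\mathbf 1_\OO(c_0).
\]
Let $\ell,k_i,\rho_i$ be the valuations of $c_0,c_i,g_i'$. Shintani's formula \cite{Shi} gives
\[
W(\diag(g',1,d))W'(g')=\delta(g')\prod_i|\det g_i'|\,|d_i|^{-(n_i+1)/2}\,\mathbb S_{(\rho_i,0,-\ell-k_i)}(\alpha_i)\mathbb S_{\rho_i}(\alpha_i').
\]
In particular $u(g')$ is integral on the support. The absolute values, including those in $\chi$ and $\mathrm{Pl}$, multiply to
\[
|c_0|\,|c_0c_1c_2c_3|^{A+1-\sum_i n_i/4}\prod_i|\det g_i'|^{C_i+1/2}\,|c_0c_i|^{n_iC_i/2+n_i/4-1/2}\,|c_1c_2c_3/c_i|^{n_i/4}.
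\]
By \eqref{AC} this is $\mathsf x^\ell\prod_i\mathsf y_i^{k_i}\mathsf z_i^{|\rho_i|}$. The formula now follows from Lemma \ref{lem:pieri}.

If we take absolute values throughout, the condition $\ell\geq0$ is replaced by $\ell+k_i\geq0$. On this larger range $\ell+\sum_ik_i\geq\max_ik_i$, and
\[
\textstyle\ell s+\sum_ik_is_i=A(\ell+\sum_ik_i)+\frac12\sum_in_iC_i(\ell+k_i).
\]
Schur functions grow at most exponentially in the weight, so the integral converges absolutely in the stated range.
\end{proof}

\begin{cor}\label{cor:unr}
The quotient of $Z(W,W',b^{\mathrm{nai}},\us,s)$ by \eqref{Lfactors} is a polynomial in $\mathsf x,\mathsf y_i,\mathsf z_i$ with constant term $1$ and no linear terms. If $\pi$ and $\pi'$ are tempered and $\re(s),\re(s_i),\re(C_i)>\varepsilon>0$, this polynomial is $1+O_{\ur}(q^{-1-2\varepsilon})$.
\end{cor}

\begin{proof}
We use the classical description of Hadamard products by tensor products of matrices \cite[Chapter 1]{BR}. The recurrence $\sum_e(-1)^e\mathrm{Tr}(\wedge^e\alpha_i^{-1})\mathsf h_{k-e}(\alpha_i^{-1})=0$ holds for $k\geq1$. So the companion matrix $M_i$ of $\alpha_i^{-1}$ satisfies
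\[
M_i^k\,\mathbf e_i=\big(\mathsf h_k(\alpha_i^{-1}),\dots,\mathsf h_{k-r_i+1}(\alpha_i^{-1})\big)^\top,\qquad \mathbf e_i:=(1,0,\dots,0)^\top,\quad k\geq0.
\]
As $n_i<r_i$, we get $\mathsf a_i(k)=\mathbf f_iM_i^k\mathbf e_i$ for a row vector $\mathbf f_i$ that is polynomial in $\mathsf z_i$. The sum in Theorem \ref{thm:unr} is therefore
\[
(\mathbf f_1\otimes\mathbf f_2\otimes\mathbf f_3)\,(1-\mathsf x\,M_1\otimes M_2\otimes M_3)^{-1}\bigotimes_i(1-\mathsf y_iM_i)^{-1}\mathbf e_i.
\]
The four inverted matrices have determinants $L(s+\frac12,\pi^\vee,\otimes^3)^{-1}$ and $L(s_i+\frac12,\pi_i^\vee)^{-1}$. By Cramer's rule the quotient is a polynomial, depending only on $\ur$, in $\mathsf x,\mathsf y_i,\mathsf z_i$ and the eigenvalues of the $\alpha_i^{-1}$ and $\alpha_i'$.

Modulo terms of degree two in $\mathsf x,\mathsf y_i,\mathsf z_i$, both the sum and the product of these four $L$-factors equal $1+\mathsf x\prod_i\mathrm{Tr}\,\alpha_i^{-1}+\sum_i\mathsf y_i\mathrm{Tr}\,\alpha_i^{-1}$. This gives the first assertion. In the tempered case the eigenvalues have absolute value $1$, and the second assertion follows.
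\end{proof}

\end{document}
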